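# Exact Minimax Risk and an Optimal Posterior for Sparse Gaussian Mixtures in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimation of the $p\times n$ mean matrix of a Gaussian mixture whose $K$ centers are supported on $s$ common coordinates. The minimax risk has been known only up to constant factors. For isotropic noise we determine it to first order whenever $sK$ is negligible relative to the risk. If $s\gg\log(eK)$, it is $n\Phi_K(s\log(ep/s)/n)$, where $\Phi_K$ is the value of a finite-dimensional variational problem. For fixed $K$, the costs of selecting variables and assigning labels do not add. For $K\to\infty$, the risk reduces to $2s\log(ep/s)+2n\log K$. The posterior mean under a spike-and-slab prior attains these constants without knowing $s$ or $K$, and its risk is bounded at each parameter by that of a permutation oracle. For unknown covariance with a known spectral bound, the posterior contracts at the minimax rate for all $n,p,s,K$, with no condition on the size or separation of the centers.

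## 1 Introduction

When observations are clustered on many variables, often only a few variables distinguish the groups. A procedure must then find the relevant variables and the cluster labels together. Each task is easier once the other is solved. This paper measures the combined cost in the sparse Gaussian mixture model.

Frequentist work on sparse mixtures includes bounds for clustering accuracy (Azizyan et al., 2013; Even et al., 2025) and for the mixing measure (Pham et al., 2026). For the mean matrix, Klopp et al. (2019) obtained the minimax rate $\min(Kp+n\log K,\,np)$ without sparsity. For a single cluster, the exact risk $2s\log(p/s)$ goes back to Donoho et al. (1992). Exact Bayes risks for particular sparse matrix priors, which display abrupt transitions, were found by Barbier and Macris (2019) and Niles-Weed and Zadik (2020).

The closest Bayesian work is that of Yao, Xie and Xu (2022), hereafter YXX. Their main theorem states that a spike-and-slab LASSO posterior contracts at squared radius $s\log p+n\log K_{\max}$, where $K_{\max}$ is a prescribed bound on $K$. They assume $K\log n\lesssim\log p$, $K\le s$, $s\to\infty$ and $p/n\to\infty$, together with bounds on the size and separation of the centers. The general theory of Gao, van der Vaart and Zhou (2020), specialized to this model, gives the adaptive rate $sK+s\log(ep/s)+n\log K$; see also Belitser and Nurushev (2019). None of these results identifies the minimax constant.

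We make three contributions. First, we find that constant. Under the growth conditions of YXX and $\log(p/s)\asymp\log p$, and in a much wider range, the minimax risk for isotropic noise is
$$
(1+o(1))\,n\,\Phi_K\!\left(\frac{s\log(ep/s)}{n}\right).
$$
Second, we show that a posterior mean attains it adaptively. The bound holds at each parameter, in the tradition of compound decision theory (Robbins, 1951; Han and Niles-Weed, 2024), so the same estimator is also exactly minimax over symmetric subclasses. Third, we prove contraction at the minimax rate for all $n,p,s,K$ under unknown covariance.

Section 2 gives the minimax results and the prior. Section 3 studies the posterior, and Section 4 describes the cases in which the constant remains open. Proofs are in the appendices.

**Notations.** The norm $\|\cdot\|$ is Euclidean or Frobenius, and a subscript $T$ selects the rows in $T$. Constants in $\lesssim$ and $\asymp$ are absolute, and $a\sim b$ means $a/b\to1$. The letters $Z,Z'$ denote independent standard Gaussian arrays. For a finitely supported random array $X$, let $\mathcal I(X;t)$ be the mutual information between $X$ and $\sqrt tX+Z$, and let
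$$
m(X;t)=\mathbb E\|X-\mathbb E(X\mid\sqrt tX+Z)\|^2 .
$$
We omit $t$ when $t=1$. We write $D_{KL}(\rho\|\nu)=\int\log(d\rho/d\nu)\,d\rho$ even when $\nu$ is not normalized.

## 2 Model

### 2.1 Gaussian mixture model and clustering

We observe $Y_i=\mu_{z_i}+W_i\in\mathbb R^p$ for $i\le n$. The labels $z_i\in\{1,\dots,K\}$ are nonrandom, and the $W_i$ are independent $\mathcal N(0,\Sigma)$ vectors. In matrix form, $Y=\theta+W$. For $1\le s\le p$ and $1\le K\le n$, let
$$
\Theta=\{\theta\in\mathbb R^{p\times n}:\ \theta\text{ has at most $s$ nonzero rows and at most $K$ distinct columns}\}.
$$
We choose units so that the known bound on $\lambda_{\max}(\Sigma)$ is one. For $\Theta_0\subset\Theta$, put
$$
R(\Theta_0)=\inf_{\hat\theta}\sup_{\theta\in\Theta_0}\mathbb E_{\theta,I_p}\|\hat\theta-\theta\|^2,
\qquad
R^\dagger=\inf_{\hat\theta}\sup_{\theta\in\Theta,\ \Sigma\preceq I_p}\mathbb E_{\theta,\Sigma}\|\hat\theta-\theta\|^2 .
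$$
Throughout,
$$
\ell=\log\frac{ep}{s},\qquad r=sK+s\ell+n\min(s,\log K),\qquad N=\binom{n+K-1}{K-1},\qquad\delta=sK+\log N .
$$
The quantity $r$ will be the order of the risk, and $\delta$ the size of the remainders. If $K=1$, then $N=1$. Otherwise $\log N\le K\log(2en/K)\le2\sqrt{nK}$ and $n\le r/\log2$. Hence
$$
\delta\le4\sqrt{sKr}\le 4r. \tag{1}
$$

### 2.2 Minimax lower bound

Fix $\theta\in\Theta$. Let $S$ be its set of nonzero rows and let $V$ be a uniformly chosen column. For $T\subset S$ and $t>0$, define
$$
c_\theta(T,t)=|T|\ell+n\,\mathcal I(V_T;t)+\frac t2\|\theta_{T^c}\|^2,
\qquad c_\theta(t)=\min_{T\subset S}c_\theta(T,t).
$$
The three terms are the costs of locating the rows in $T$, describing the labels as seen through those rows, and ignoring the other rows. The associated squared error is
$$
\psi_\theta(t)=\max\big\{n\,m(V_T;t)+\|\theta_{T^c}\|^2:\ T\text{ minimizes }c_\theta(\cdot,t)\big\}.
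$$
Let $\mathcal O(\theta)$ be the set of matrices obtained by permuting the rows and columns of $\theta$. Then $R(\mathcal O(\theta))$ is the risk of an oracle that knows $\theta$ up to these permutations.

**Theorem 2.1.** *For every $\theta\in\Theta$ and $0<\varepsilon<1$,*
$$
R(\mathcal O(\theta))\ge(1-\varepsilon)\,\psi_\theta(1+\varepsilon)-6\varepsilon^{-3}\delta .
$$

The proof shows that $c_\theta$ approximates the mutual information of a random rearrangement of $\theta$. Reverse hypercontractivity lets us treat all $T$ at once without bounding the centers.

### 2.3 Minimax upper bound and the exact risk

Call $\Theta_0\subset\Theta$ *symmetric* if it is closed under row permutations, column permutations, and multiplication by scalars in $[0,1]$. Put $\Psi(\Theta_0)=\sup_{\theta\in\Theta_0}\psi_\theta(1)$ and $\Psi=\Psi(\Theta)$.

**Theorem 2.2.** *For all $n,p,s,K$, we have $R(\Theta)\asymp R^\dagger\asymp r$. For every symmetric $\Theta_0$,*
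$$
|R(\Theta_0)-\Psi(\Theta_0)|\lesssim\Psi(\Theta_0)^{3/4}\delta^{1/4}+\delta .
$$
*In particular, $R(\Theta)\sim\Psi$ whenever $sK=o(r)$.*

To evaluate $\Psi$, define for finitely supported random vectors $U,V$
$$
\begin{aligned}
D(V\mid U)&=D_{KL}\big(\mathrm{law}(U+Z,V+Z')\,\big\|\,\mathrm{law}(U+Z,Z')\big)\\
&=\tfrac12\mathbb E\|V\|^2-\mathcal I((U,V))+\mathcal I(U).
\end{aligned}\tag{2}
$$
For $y\ge0$, let
$$
\Phi_K(y)=\sup\big\{m(U)+\mathbb E\|V\|^2:\ (U,V)\text{ takes at most $K$ values},\ D(V\mid U)\le y\big\}.
$$
By rotation invariance, one may take $U,V\in\mathbb R^K$. Here $U$ is the part of a center on coordinates that can be located. The part $V$ is lost entirely, because the evidence for it does not cover the cost of the search.

**Theorem 2.3.** *Along any sequence with $sK=o(r)$ and $s/\log(eK)\to\infty$,*
$$
R(\Theta)\sim n\,\Phi_K(s\ell/n).
$$
*If also $K\to\infty$ or $n\log K=o(s\ell)$, then $R(\Theta)\sim R^\dagger\sim2s\ell+2n\log K$.*

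**Proposition 2.4.** *The function $\Phi_K(y)-2y$ is continuous and nondecreasing on $[0,\infty)$, and tends to $2\log K$ as $y\to\infty$. For $K\ge2$,*
$$
0<\Phi_K(0)\le K(1-K^{-2/K})<2\log K .
$$

**Remark 1.** For fixed $K\ge2$, an unknown support alone costs $2s\ell$, and unknown labels alone cost $n\Phi_K(0)$. By Proposition 2.4, the joint risk exceeds the sum of these costs by a constant factor when $s\ell/n$ is a large constant. Bounds up to constants cannot detect this interaction.

**Remark 2.** The growth conditions of YXX imply $s/\log(eK)\to\infty$. With $\log(p/s)\asymp\log p$, they also imply $sK\lesssim r/\log n$, so Theorem 2.3 applies. Its range is much larger. For example, it covers $p=n^2$ and $s=K=\lfloor n^{1/2}\rfloor$, whereas their conditions force bounded $K$ when $p=n^2$.

### 2.4 Bayesian sparse Gaussian mixture model

Fix $0<\varepsilon\le1/10$. We first define weights on supports and partitions.

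- Draw $\omega\sim\mathrm{Beta}(1,p)$ and include each row independently with probability $\omega$. Let $\pi(A)$ be the probability of obtaining the set $A$.
- Draw $k\ge1$ with probability $1/\{(e-1)k!\}$, draw $w\sim\mathrm{Dirichlet}_k(1,\dots,1)$, and draw $n$ independent labels from $w$. Let $\pi(\mathcal C)$ be the probability of obtaining the partition $\mathcal C$.

These are the beta-binomial weights of Castillo and van der Vaart (2012) and the partition law of Miller and Harrison (2018).

The matrices that vanish outside the rows $A$ and have equal columns within each block of $\mathcal C$ form a subspace of dimension $|A||\mathcal C|$. Let $\mathrm{Leb}_{A,\mathcal C}$ be its Lebesgue measure for the Frobenius norm, interpreted as the unit mass at zero if $A=\emptyset$. Our prior is
$$
\Pi(dx)\propto e^{-\|x\|}\Lambda(dx),\qquad
\Lambda=\sum_{A,\mathcal C}\pi(A)\,\pi(\mathcal C)\Big(\frac{\varepsilon}{\sqrt{2\pi}}\Big)^{|A||\mathcal C|}\mathrm{Leb}_{A,\mathcal C}.
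$$
It is proper. Its spike is a point mass, and its slab is the elliptical Laplace law of Gao, van der Vaart and Zhou (2020).

As in YXX, the working likelihood is isotropic. We inflate its variance slightly, as in Martin and Walker (2014):
$$
\Pi(dx\mid Y)\propto e^{-\beta\|Y-x\|^2/2}\,\Pi(dx),\qquad\beta=1-4\varepsilon^2. \tag{3}
$$
The specification involves neither $s$, $K$ nor the size of the centers.

## 3 Theoretical Properties

### 3.1 Posterior contraction rate

**Theorem 3.1.** *For all $n,p,s,K$, all $\theta\in\Theta$, all $\Sigma\preceq I_p$ and all $M>0$,*
$$
\mathbb E_{\theta,\Sigma}\,\Pi\big(\|x-\theta\|^2>Mr\mid Y\big)\le\exp\{-(\varepsilon^4M/4-7)\,r\}.
$$

For fixed $\varepsilon$, this is the minimax rate in every regime. Under the assumptions of YXX, $r\lesssim s\log p+n\log K$. We thus recover their rate for our prior, with the true $K$ in place of $K_{\max}$.

Our working variance dominates $\lambda_{\max}(\Sigma)$. Theorem 3.1 in the arXiv version of YXX uses unit working variance and allows any bounded spectrum. The next result shows that it needs an additional restriction on the noise level.

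**Proposition 3.2.** *Consider the posterior of YXX, with inclusion probability distributed as $\mathrm{Beta}(1,p^{1+\kappa}\log p)$, Laplace slab parameter $\lambda_1=1$, any spike parameter, and $K_{\max}=2$. Let $p=n^4$ and $s=\lceil\log n\rceil$. Let the true centers be $\pm\mathbf 1_S$ with $|S|=s$, and let $\Sigma=(2\kappa+3)I_p$. Then the posterior probability of $\{\|x-\theta\|^2\le n^{3/2}\}$ tends to zero in probability, although $s\log p+n\log K_{\max}\asymp n$.*

### 3.2 Exact risk of the posterior mean

Let $\hat\theta$ be the mean of (3). Our main result matches Theorem 2.1 at each parameter.

**Theorem 3.3.** *For all $n,p,s,K$ and all $\theta\in\Theta$,*
$$
\mathbb E_{\theta,I_p}\|\hat\theta-\theta\|^2\le(1+6\varepsilon)\,\psi_\theta(1-3\varepsilon)+3\varepsilon^{-3}\delta .
$$

The proof does not use tests. Stein's identity turns the risk into a directional derivative of the expected log marginal likelihood. Convexity bounds this derivative by a difference of two nearby values, and we compare both values with $c_\theta$. The use of Stein's identity to cancel a posterior variance is due to Leung and Barron (2006).

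**Corollary 3.4.** *For every symmetric $\Theta_0\subset\Theta$,*
$$
\frac{1-\varepsilon}{1+\varepsilon}\Psi(\Theta_0)-\frac{6\delta}{\varepsilon^{3}}
\le R(\Theta_0)\le\sup_{\theta\in\Theta_0}\mathbb E_{\theta,I_p}\|\hat\theta-\theta\|^2
\le\frac{1+6\varepsilon}{1-3\varepsilon}\Psi(\Theta_0)+\frac{3\delta}{\varepsilon^{3}} .
$$
*Thus the maximum risk of $\hat\theta$ over $\Theta_0$ is $(1+o(1))R(\Theta_0)$ whenever $\varepsilon\to0$ and $\varepsilon^{-3}\delta=o(R(\Theta_0))$.*

**Remark 3.** Let $a_n\to0$ and take $\varepsilon=a_n^{1/8}$. By (1), this one posterior mean is asymptotically exactly minimax over $\Theta$, uniformly over all $(s,K)$ with $sK\lesssim a_nr$. The choice $a_n=1/\log n$ covers the YXX range in Remark 2. Symmetric subclasses include those defined by a norm bound, by prescribed cluster sizes, or by a separate sparsity bound on each center.

**Remark 4.** Put $a^2=(1-3\varepsilon)/(1+\varepsilon)$. Theorems 2.1 and 3.3 bound the risk at $\theta$ by
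$$
(1+O(\varepsilon))\,R(\mathcal O(a\theta))+O(\varepsilon^{-3}\delta).
$$
The posterior mean therefore competes with the permutation oracle at a slightly lower signal strength.

### 3.3 Unknown covariance

Let $\hat\theta_t(Y)$ be the mean of (3) with $t$ in place of $\beta$. Average it over temperatures and added noise:
$$
\tilde\theta=\frac1{1-2\varepsilon}\int_\varepsilon^{1-\varepsilon}\mathbb E_Z\,\hat\theta_t\Big(Y+t^{-1}\sqrt{(t-\varepsilon)(1-\varepsilon-t)}\,Z\Big)\,dt .
$$

**Theorem 3.5.** *For all $n,p,s,K$, all $\theta\in\Theta$ and all $\Sigma\preceq I_p$,*
$$
\mathbb E_{\theta,\Sigma}\|\tilde\theta-\theta\|^2\le\frac{2s\ell+2n\log K}{1-2\varepsilon}+6\varepsilon^{-2}\delta .
$$

So the last risk in Theorem 2.3 is attained without knowing $s$, $K$ or $\Sigma$. The construction adapts the representation of Kullback–Leibler risk as an integral of quadratic risks (George et al., 2006; Verdú, 2010).

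## 4 Discussion

We have found the order of the minimax risk in every regime, and its exact first-order value for isotropic noise when $sK=o(r)$. A posterior mean attains that value adaptively.

Two questions about constants remain outside our results. The first is the regime $sK\asymp r$, where estimating the centers contributes at first order. The second is unknown covariance with fixed $K\ge2$ and $s\ell=O(n)$. There, under the conditions of Theorem 2.3, we show only that $R^\dagger$ lies asymptotically between $n\Phi_K(s\ell/n)$ and $2s\ell+2n\log K$. Our guarantees are statistical, and we make no claim about the time needed to sample the posterior.

## Appendix A. Proofs for Section 2

### A.1 Information bounds

The identity of Guo, Shamai and Verdú (2005) states that $\partial_t\mathcal I(X;t)=m(X;t)/2$, where $m(X;\cdot)$ is continuous and nonincreasing. If $X\in\mathbb R^d$ takes at most $K$ values, we have the standard bounds
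$$
m(X)\le2\mathcal I(X)\le2\log K,\qquad m(X)\le d,\qquad 2\mathcal I(X)\le d\log(1+\mathbb E\|X\|^2/d). \tag{4}
$$
The identity also shows that $c_\theta$ is nonnegative, nondecreasing and concave, with left derivative $\psi_\theta/2$. Hence $\psi_\theta$ is nonincreasing and, for $t<t'$,
$$
\tfrac12(t'-t)\psi_\theta(t')\le c_\theta(t')-c_\theta(t)\le\tfrac12(t'-t)\psi_\theta(t),
\qquad \psi_{\sqrt t\theta}(1)=t\psi_\theta(t). \tag{5}
$$

For a nonzero finite measure $\nu$ on matrices, with total mass $|\nu|$, define
$$
F_\nu(\theta,t)=\int e^{\sqrt t\langle Z,x-\theta\rangle-t\|x-\theta\|^2/2}\,\nu(dx),
\qquad J_\nu(\theta,t)=-\mathbb E\log F_\nu(\theta,t).
$$
If $|\nu|=1$, then $J_\nu(\theta,t)$ is the divergence of $\mathcal N(\sqrt t\theta,I)$ from $\int\mathcal N(\sqrt tx,I)\,\nu(dx)$. Consequently, for finitely supported $X$,
$$
\mathbb E J_\nu(X,t)\ge\mathcal I(X;t)-\log|\nu|,\quad\text{with equality if }\nu=\mathrm{law}(X). \tag{6}
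$$

We use the following case of Gaussian reverse hypercontractivity (Borell, 1982). For positive integrable $f$ and $0<\lambda<1$,
$$
\lambda^{-1}\log\mathbb Ef(Z)^\lambda\le\mathbb E_Z\log\mathbb E_{Z'}f(\sqrt{1-\lambda}\,Z+\sqrt\lambda\,Z').
$$
When $f$ is $F_\nu(\theta,t)$, the inner expectation is $F_\nu(\theta,(1-\lambda)t)$. Thus
$$
\mathbb EF_\nu(\theta,t)^\lambda\le\exp\{-\lambda J_\nu(\theta,(1-\lambda)t)\}. \tag{7}
$$

From now on, $X$ denotes $\theta$ with its columns permuted uniformly at random.

**Lemma A.1.** *For $T\subset S$, we have $n\mathcal I(V_T;t)-\log N\le\mathcal I(X_T;t)\le n\mathcal I(V_T;t)$.*

*Proof.* Let $G$ and $Q$ be the laws of $V_T$ and $X_T$. Every $x$ in the support of $Q$ has empirical column law $G$, so $J_{G^{\otimes n}}(x,t)=n\mathcal I(V_T;t)$. The upper bound follows from (6).

Under $G^{\otimes n}$, the empirical law has at most $N$ possible values, and $G$ is the most probable one (Cover and Thomas, 2006, proof of Theorem 11.1.4). Hence $Q\le NG^{\otimes n}$ and $J_Q\ge J_{G^{\otimes n}}-\log N$. This gives the lower bound. ∎

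**Lemma A.2.** *Let $\nu=\sum_{T\subset S}\nu_T$. Suppose that each $\nu_T$ is invariant under column permutations, is concentrated on $\{x:x_{S\setminus T}=0\}$, and has mass at most $e^{b-|T|\ell}$. Then, for $0<\lambda<1$,*
$$
-J_\nu(\theta,t)\le\lambda^{-1}\log\mathbb EF_\nu(\theta,t)^\lambda\le-c_\theta((1-\lambda)t)+b+\log N+s/\lambda .
$$

*Proof.* The first inequality is Jensen's. For the second, take $\nu_T\ne0$ and let $\bar\nu_T$ be its marginal on the rows $T$.

In $J_{\nu_T}(\theta,u)$, the rows $S\setminus T$ contribute exactly $u\|\theta_{T^c}\|^2/2$. Move the expectation over $Z_{S^c}$ inside the logarithm by Jensen's inequality. The factors belonging to $S^c$ have expectation one, so
$$
J_{\nu_T}(\theta,u)\ge\tfrac u2\|\theta_{T^c}\|^2+J_{\bar\nu_T}(\theta_T,u).
$$
By invariance, the last term equals $\mathbb EJ_{\bar\nu_T}(X_T,u)$. Now (6) and Lemma A.1 give
$$
J_{\nu_T}(\theta,u)\ge c_\theta(T,u)-b-\log N .
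$$
Finally, $F_\nu^\lambda\le\sum_TF_{\nu_T}^\lambda$. Apply (7) to each of the at most $2^s$ terms. ∎

### A.2 Proof of Theorem 2.1

Let $q=\lfloor p/s\rfloor$, so that $\ell-2\le\log q\le\ell$. Choose disjoint blocks of $q$ rows, one for each element of $S$ and containing that element. Apply an independent uniform cyclic shift to each block of $X$. Call the result $X^\circ$ and its law $Q$. Then $X^\circ\in\mathcal O(\theta)$, and symmetry gives $\mathcal I(X^\circ;t)=J_Q(\theta,t)$.

Split $Q$ according to the set $T\subset S$ of rows left in place. The corresponding part has mass at most $q^{-|T|}\le e^{2s-|T|\ell}$. Lemma A.2 yields
$$
\mathcal I(X^\circ;t)\ge c_\theta((1-\lambda)t)-3\delta/\lambda. \tag{8}
$$

For a reverse bound, fix $T$ and let $\nu$ be the law of $X^\circ$ after the blocks belonging to $S\setminus T$ are set to zero. Keep only the part of $\nu$ in which the rows $T$ stay in place. With (6), symmetry and Lemma A.1, this gives
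$$
\mathcal I(X^\circ)\le J_\nu(\theta,1)\le|T|\log q+\mathcal I(X_T)+\tfrac12\|\theta_{T^c}\|^2\le c_\theta(T,1).
$$
Hence $\mathcal I(X^\circ)\le c_\theta(1)$.

Take $t=1/(1-\varepsilon)$ and $\lambda=\varepsilon^2$ in (8). Since minimax risk dominates Bayes risk,
$$
R(\mathcal O(\theta))\ge m(X^\circ)\ge\frac{2\{\mathcal I(X^\circ;t)-\mathcal I(X^\circ)\}}{t-1}
\ge\frac{2(1-\varepsilon)}\varepsilon\Big\{c_\theta(1+\varepsilon)-c_\theta(1)-\frac{3\delta}{\varepsilon^2}\Big\}.
$$
The theorem follows from (5). ∎

### A.3 The variational problem

We need four properties of $D$.

- **(D1)** $D((V_1,V_2)\mid U)=D(V_1\mid U)+D(V_2\mid(U,V_1))$. This follows from (2).
- **(D2)** $D(\sqrt tV\mid U)\le tD(V\mid U)$ for $0\le t\le1$. Indeed, $\mathcal I((U,\sqrt tV))-\mathcal I(U)$ is the average of $\mathcal I(V;t)$ over the conditional laws of $V$ given $U+Z$. It is therefore concave in $t$ and vanishes at zero.
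- **(D3)** Deleting coordinates of $U$, or multiplying them by numbers in $[0,1]$, cannot increase $D(V\mid U)$. This is data processing, since $aU_j+Z_j$ can be simulated from $U_j+Z_j$ for $0\le a\le1$.
- **(D4)** If $V$ has dimension at most $d$ and $v=\mathbb E\|V\|^2$, then $2D(V\mid U)\ge v-d\log(1+v/d)$. To see this, delete $U$ and use (4).

*Proof of Proposition 2.4.* By (2) and (4), every feasible pair satisfies
$$
m(U)+\mathbb E\|V\|^2\le2y+2\mathcal I((U,V))\le2y+2\log K .
$$
Appending the constant coordinate $\sqrt{2h}$ to $V$ increases $D$ by $h$ and the objective by $2h$. Thus $\Phi_K(y)-2y$ is nondecreasing.

Take $U=0$ and let $V$ be uniform on $K$ points whose mutual distances tend to infinity. The objective is $2D(V\mid U)+2\mathcal I(V)$, and $\mathcal I(V)\to\log K$. This identifies the limit.

By (D2), $\Phi_K(ty)\ge t\Phi_K(y)$ for $t\le1$. Together with monotonicity, this gives continuity on $(0,\infty)$. By (D4) with $d=K$, the feasible values of $\mathbb E\|V\|^2$ tend to zero uniformly as $y\to0$. So $\Phi_K$ is continuous at zero, and $\Phi_K(0)=\sup m(U)$, which is positive for $K\ge2$.

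For $U\in\mathbb R^K$, the Fisher information of $U+Z$ is $K-m(U)$. Stam's (1959) inequality says that a density on $\mathbb R^K$ with entropy $h$ has Fisher information at least $2\pi eKe^{-2h/K}$. Therefore
$$
K-m(U)\ge Ke^{-2\mathcal I(U)/K}\ge K^{1-2/K}.
$$
The strict inequality in the proposition follows from $1-e^{-u}<u$ for $u>0$. ∎

**Lemma A.3.**

*(a) We have $2s\ell\le\Psi\le n\Phi_K(s\ell/n)\le2s\ell+2n\log K$.*

*(b) We have $\Psi\asymp s\ell+n\min(s,\log K)$ and $\Psi\le4r$.*

*(c) If $s/\log(eK)\to\infty$, then $\Psi\sim n\Phi_K(s\ell/n)$. If also $K\to\infty$, then $\Psi\sim2s\ell+2n\log K$.*

*Proof.* **Step 1: Upper bounds.** A minimizer $T$ satisfies $c_\theta(T,1)\le c_\theta(S,1)$. By (2), this implies $D(V_{S\setminus T}\mid V_T)\le s\ell/n$. With Proposition 2.4, this proves the upper bounds in (a).

Put $v=\mathbb E\|V_{S\setminus T}\|^2$. By (D4) and $\log u\le u/2$, we have $v\le2s\ell/n+(s+v)/2$. Since $m(V_T)\le s$, we obtain $\Psi\le4s\ell+2ns$. Together with (a), this proves the upper bounds in (b).

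**Step 2: A basic construction.** Let $U\in\mathbb R^d$, $d\le s$, be uniform on $k\le K$ points. Fill $d$ rows of $\theta$ with these points, using each at least $\lfloor n/k\rfloor$ times. Fill $s-d$ further rows with the constant $\sqrt{2\ell/n}$.

A constant row contributes $\ell$ to $c_\theta(T,1)$ whether or not it belongs to $T$, so some minimizer excludes all constant rows. On the first $d$ rows, the contribution to $\psi_\theta(1)$ is the risk of a particular columnwise estimator, which is at least the Bayes risk. Hence
$$
\Psi\ge k\lfloor n/k\rfloor\,m(U)+2(s-d)\ell. \tag{9}
$$
Taking $d=0$ proves the lower bound in (a). Taking $d=\min(s,\lfloor\log_2K\rfloor)$ independent signs gives $\Psi\gtrsim n\min(s,\log K)$ and completes (b).

**Step 3: Growing $K$.** By passing to subsequences, it suffices to prove (c) when $K\to\infty$ and when $K$ is constant.

Suppose $K\to\infty$, and fix $0<a<1$. Let $U_q$ be uniform on $\{be_1,\dots,be_q\}\subset\mathbb R^q$, where $b^2=2a\log q$. Given $U_q=be_1$, the posterior probability $P$ of the true point is at most
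$$
e^{bZ_1}\big/\#\{j\ge2:Z_j\ge b\}.
$$
As $q\to\infty$, the numerator is $q^{o(1)}$ and the denominator is $q^{1-a+o(1)}$ in probability. Therefore $m(U_q)=b^2(1-\mathbb EP)\ge2a^2\log q$ for some fixed large $q$.

Apply (9) to $\lfloor a\log K/\log q\rfloor$ independent copies of $U_q$. Then $d=O(\log K)=o(s)$ and $k\le K^a=o(n)$, so
$$
\Psi\ge(1-o(1))(2s\ell+2a^3n\log K).
$$
Let $a\uparrow1$ and use (a).

**Step 4: Constant $K$.** We may assume $s\ell/n\to y\in[0,\infty]$. Part (a) settles the cases $K=1$ and $y=\infty$. Otherwise $n\to\infty$, and by Proposition 2.4 it suffices to prove $\liminf\Psi/n\ge\Phi_K(y)$.

Suppose $y>0$. Fix $(U,V)\in\mathbb R^K\times\mathbb R^K$ with at most $K$ values and $D(V\mid U)<y$. By (D1), the numbers
$$
D_j=D(V_j\mid(U,V_1,\dots,V_{j-1}))
$$
sum to $D(V\mid U)$. We allocate rows according to these increments, as in Shapley's (1971) construction for convex games. Choose $\alpha_j>D_j/y$ with $\sum_j\alpha_j=1$, and put $s_j=\lfloor\alpha_j(s-K)\rfloor$.

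Round the probabilities of $(U,V)$ to multiples of $1/n$. This changes $D_j$, $m(U)$ and $\mathbb E\|V\|^2$ by $o(1)$, so $s_j\ell>nD_j$ for large $n$. Let $\theta$ have a random column consisting of $U$, then $s_j$ copies of $V_j/\sqrt{s_j}$ for each $j$, and then zeros.

Suppose $T$ consists of a subset $T_0$ of the first $K$ rows and a fraction $t_j$ of the $j$th group. Rotation invariance and (D1)–(D3) give
$$
c_\theta(T,1)-c_\theta(T_0,1)=\sum_jt_js_j\ell-nD\big((\sqrt{t_j}V_j)_j\mid U_{T_0}\big)\ge\sum_jt_j(s_j\ell-nD_j).
$$
Every minimizer therefore has all $t_j=0$, and
$$
\psi_\theta(1)/n\ge m(U)+\mathbb E\|V\|^2-o(1).
$$
Take the supremum over $(U,V)$ and use the continuity of $\Phi_K$. If $y=0$, use only the rows carrying $U$. ∎

### A.4 Proofs of Theorems 2.2 and 2.3

We use results of Section 3, whose proofs do not depend on these two theorems.

Integrating the tail bound of Theorem 3.1 with $\varepsilon=1/10$ and applying Jensen's inequality gives $R(\Theta)\le R^\dagger\lesssim r$. The set $\Theta$ contains a subspace of dimension $sK$, so $R(\Theta)\ge sK$. If $sK/r$ is below a small absolute constant, then Corollary 3.4, Lemma A.3(b) and (1) give $R(\Theta)\gtrsim r$. Thus $R(\Theta)\asymp R^\dagger\asymp r$ in all cases.

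The bound on $|R(\Theta_0)-\Psi(\Theta_0)|$ follows from Corollary 3.4 with $\varepsilon=\min\{1/10,(\delta/\Psi(\Theta_0))^{1/4}\}$. If $sK=o(r)$, then $\Psi\asymp r$ and $\delta=o(r)$, so $R(\Theta)\sim\Psi$.

Lemma A.3 now gives the assertions about $R(\Theta)$ in Theorem 2.3. The matching upper bound for $R^\dagger$ follows from Theorem 3.5 with $\varepsilon=(\delta/r)^{1/3}$. ∎

## Appendix B. Proofs for Section 3

### B.1 Proof architecture

Fix $\theta\in\Theta$. Let $\bar\Pi(dx)=e^{\|\theta\|-\|x\|}\Lambda(dx)$, a constant multiple of the prior, and define
$$
H(a,t)=\int e^{a\langle W,x-\theta\rangle-t\|x-\theta\|^2/2}\,\bar\Pi(dx).
$$
The posterior is obtained by normalizing the integrand of $H(\beta,\beta)$. The two lemmas below give upper and lower bounds with nearly the same leading term.

**Lemma B.1.** *If $\Sigma\preceq I_p$, $a>0$ and $t\ge a^2+2\varepsilon^2$, then*
$$
\mathbb E\log H(a,t)\le\varepsilon^{-2}\log\mathbb EH(a,t)^{\varepsilon^2}\le-c_\theta((1-\varepsilon^2)a^2)+2\varepsilon^{-2}\delta .
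$$

**Lemma B.2.**

*(a) If $\Sigma=I_p$, then $\mathbb E\log H(\beta,\beta)\ge-c_\theta(1)-2\delta/\varepsilon$.*

*(b) There is a nonrandom probability measure $\rho$ with*
$$
D_{KL}(\rho\|\bar\Pi)\le c_\theta(1)+\delta/\varepsilon,\qquad\int\|x-\theta\|^2d\rho\le4\psi_\theta(1)+5sK .
$$

*(c) There is a nonrandom probability measure $\rho$ with*
$$
D_{KL}(\rho\|\bar\Pi)\le s\ell+n\log K+\delta/\varepsilon,\qquad\int\|x-\theta\|^2d\rho\le\tfrac94sK .
$$

We use the Gibbs variational inequality
$$
\log\int e^fd\bar\Pi\ge\int f\,d\rho-D_{KL}(\rho\|\bar\Pi). \tag{10}
$$
At each positive temperature, the posterior is a finite mixture of strongly log-concave laws on subspaces, each with a mode of norm at most $\|Y\|$. Its moments thus grow at most polynomially in $Y$. This justifies the differentiations and Gaussian integrations by parts below.

### B.2 Proofs of the auxiliary lemmas

*Proof of Lemma B.1.* The first inequality is Jensen's. The function $\log H$ is convex in $W$, and hence so is $H^{\varepsilon^2}$. Adding independent noise with column covariance $I_p-\Sigma$ can only increase its expectation. We may therefore take $W=Z$.

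Let $\mathcal A$ be the set of columns of $\theta$, and define
$$
\nu(dx)=\exp\Big\{-\frac{\varepsilon^2}2\sum_{i=1}^n\mathrm{dist}(x_i,\mathcal A)^2\Big\}\Lambda(dx),
$$
where $x_i$ is the $i$th column of $x$. We have
$$
\|\theta\|-\|x\|\le\frac{\varepsilon^2}2\|x-\theta\|^2+\frac1{2\varepsilon^2},
\qquad\sum_i\mathrm{dist}(x_i,\mathcal A)^2\le\|x-\theta\|^2 .
$$
It follows that $H(a,t)\le e^{1/(2\varepsilon^2)}F_\nu(\theta,a^2)$.

Consider the term $(A,\mathcal C)$ of $\nu$. If $\mu_B\in\mathbb R^A$ is the common column on a block $B$, then $u_B=\sqrt{|B|}\,\mu_B$ are orthonormal coordinates. That block contributes a factor of at most
$$
\Big(\frac\varepsilon{\sqrt{2\pi}}\Big)^{|A|}\sum_{v\in\mathcal A}\int e^{-\varepsilon^2\|u-\sqrt{|B|}\,v_A\|^2/2}\,du\le K .
$$
So the term has mass at most $\pi(A)\pi(\mathcal C)K^{|\mathcal C|}$. For $T\subset S$, the weights satisfy
$$
\sum_{\mathcal C}\pi(\mathcal C)K^{|\mathcal C|}\le\sum_{k\ge1}\frac{K^k}{(e-1)k!}\le e^K,
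\qquad
\sum_{A\supset T}\pi(A)=\binom{p+|T|}{|T|}^{-1}\le\Big(\frac sp\Big)^{|T|}\le e^{s-|T|\ell}.
$$
Group the terms according to $T=A\cap S$. Each group is invariant under column permutations, so Lemma A.2 applies with $b=K+s$ and $\lambda=\varepsilon^2$. The total remainder is
$$
\frac1{2\varepsilon^2}+K+s+\log N+\frac s{\varepsilon^2}\le\frac{2\delta}{\varepsilon^2}.\qquad∎
$$

*Proof of Lemma B.2.* **Step 1: Smoothing a permutation law.** Fix $T\subset S$, and regard $X_T$ as a $p\times n$ matrix by padding with zeros. We construct a randomization $X_T\mapsto\tilde X$, equivariant under column permutations, such that
$$
\|\tilde X-X_T\|\le\tfrac32\sqrt{sK},
\qquad P:=\mathrm{law}(\tilde X)\le e^{|T|\ell+\delta/\varepsilon}\,\bar\Pi. \tag{11}
$$
For $T=\emptyset$, take $\tilde X=0$ and use $\pi(\emptyset)=1/2$.

Otherwise list the distinct columns $v_1,v_2,\dots$ of $\theta_T$ in order of their multiplicities $n_1\ge n_2\ge\cdots$. Attach to $v_j$ the cube $v_j+n_j^{-1/2}[-\frac12,\frac12]^T$. Going down the list, retain $v_j$ if its cube meets no previously retained cube. If it meets one, replace $v_j$ by the center of that cube. Each coordinate moves by at most $n_j^{-1/2}$, so the matrix moves by at most $\sqrt{sK}$.

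Let $n_j'\ge n_j$ be the new multiplicities of the $k\le K$ retained centers. Replace each retained center, in all its columns, by a single independent uniform point of $v_j+(n_j')^{-1/2}[-\frac12,\frac12]^T$. This moves the matrix by at most $\frac12\sqrt{sK}$ and defines $\tilde X$.

The retained centers have $m_0=n!/\prod_jn_j'!$ equally likely arrangements. Given an arrangement with partition $\mathcal C$, the matrix $\tilde X$ is uniform on a cube of $\mathrm{Leb}_{T,\mathcal C}$-measure one. Different arrangements give disjoint cubes. Counting the $k!$ labelings of $\mathcal C$ gives
$$
\pi(\mathcal C)\ge\frac{k!}{(e-1)k!}\cdot\frac{(k-1)!\prod_jn_j'!}{(n+k-1)!}\ge\frac1{(e-1)Nm_0}.
$$
Also,
$$
\pi(T)=\frac12\binom{2p-1}{|T|}^{-1}\ge e^{-|T|\ell-2s},
$$
and $\|x\|\le\|\theta\|+\frac32\sqrt{sK}$ on every cube. Hence $P\le e^{|T|\ell+b}\,\bar\Pi$, where
$$
b=2s+\log\{(e-1)N\}+sK\log\frac{\sqrt{2\pi}}\varepsilon+\tfrac32\sqrt{sK}\le\Big(5+\log\frac1\varepsilon\Big)\delta\le\frac\delta\varepsilon .
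$$
This proves (11).

For (c), take $T=S$ and let $\rho$ be the law of $\tilde X$ given $X=\theta$. Then $\rho\le m_0P\le K^nP$, and (11) gives both bounds.

**Step 2: A conditional copy.** Let $T$ minimize $c_\theta(\cdot,1)$, and put $Y'=X+Z$. Using only $Y_T'$, draw $X_T'$ from the conditional law of $X_T$ given $Y_T'$. Apply the randomization of Step 1 to $X_T'$ and call the result $\xi$.

Then $\xi$ has law $P$, and $(X,Y')\to Y_T'\to X_T'\to\xi$ is a Markov chain. So the mutual information of $\xi$ with either $X$ or $Y'$ is at most $\mathcal I(X_T)\le n\mathcal I(V_T)$. If $\rho$ is the conditional law of $\xi$ given either $X$ or $Y'$, then (11) implies
$$
\mathbb ED_{KL}(\rho\|\bar\Pi)\le n\mathcal I(V_T)+|T|\ell+\delta/\varepsilon. \tag{12}
$$

For (a), the pair $(Y_T',\xi)$ has the same law as $(Y_T',\tilde X)$, and $\tilde X-X_T$ is independent of $Z$. Therefore
$$
\mathbb E\big(\|Y'-\xi\|^2-\|Z\|^2\big)\le\|\theta_{T^c}\|^2+\tfrac94sK .
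$$
By invariance, $\mathbb E\log H(\beta,\beta)$ is unchanged when $\theta$ is replaced by $X$. The exponent in $H$ is then $\frac\beta2(\|Z\|^2-\|Y'-x\|^2)$. Apply (10) with the law of $\xi$ given $Y'$, and use (12). This gives the lower bound $-c_\theta(1)-\frac98sK-\delta/\varepsilon$, which proves (a).

For (b), let $\rho$ be the law of $\xi$ given $X=\theta$. By equivariance, its divergence and its second moment about $\theta$ equal the corresponding averages over $X$. Inequality (12) bounds the divergence. Estimating each column separately shows that
$$
\mathbb E\|X_T'-X_T\|^2=2m(X_T)\le2n\,m(V_T).
$$
Consequently,
$$
\mathbb E\|\xi-X\|^2\le\|\theta_{T^c}\|^2+4n\,m(V_T)+\tfrac92sK\le4\psi_\theta(1)+5sK .\qquad∎
$$

### B.3 Proof of Theorem 3.1

Put $\lambda=\varepsilon^2$, $H_0=H(\beta,\beta)$ and $H_1=H(\beta,\beta-\lambda)$. Markov's inequality under the posterior gives
$$
\Pi(\|x-\theta\|^2>Mr\mid Y)\le e^{-\lambda Mr/2}H_1/H_0 .
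$$
Since $\beta(1-\beta)\ge3\varepsilon^2$ and $(1-\lambda)\beta^2\ge1/2$, Lemma B.1 and (5) yield
$$
\lambda^{-1}\log\mathbb EH_1^\lambda\le-c_\theta(1/2)+2\delta/\lambda\le-c_\theta(1)+\Psi/2+2\delta/\lambda .
$$

Take $\rho$ from Lemma B.2(b), with mean $\bar x$, and put $B=4\Psi+5sK$. By (10),
$$
\log H_0\ge\beta\langle W,\bar x-\theta\rangle-B/2-c_\theta(1)-\delta/\varepsilon .
$$
The inner product is a centered Gaussian variable with variance at most $B$. Hence
$$
\lambda^{-1}\log\mathbb EH_0^{-\lambda}\le c_\theta(1)+B+\delta/\varepsilon .
$$

A probability is at most its $\lambda/2$ power. By the Cauchy–Schwarz inequality, the expected posterior probability is therefore at most
$$
\exp\Big\{-\frac{\lambda^2Mr}4+\frac\lambda2\Big(\frac92\Psi+5sK+\frac{3\delta}\lambda\Big)\Big\}.
$$
The bounds $\Psi\le4r$, $\delta\le4r$ and $\lambda\le1/100$ complete the proof. ∎

### B.4 Proofs of Theorem 3.3 and Corollary 3.4

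Let $v(Y)$ be the trace of the posterior covariance. Jensen's inequality under the posterior gives
$$
\log\frac{H(\beta-\varepsilon,\beta-2\beta\varepsilon)}{H(\beta,\beta)}
\ge-\varepsilon\langle W,\hat\theta-\theta\rangle+\beta\varepsilon\big\{\|\hat\theta-\theta\|^2+v(Y)\big\}.
$$
The Jacobian of $\hat\theta$ is $\beta$ times the posterior covariance. Stein's identity thus gives $\mathbb E\langle W,\hat\theta-\theta\rangle=\beta\,\mathbb Ev(Y)$. The variance terms cancel, leaving
$$
\beta\varepsilon\,\mathbb E\|\hat\theta-\theta\|^2\le\mathbb E\log H(\beta-\varepsilon,\beta-2\beta\varepsilon)-\mathbb E\log H(\beta,\beta).
$$

Lemma B.1 applies to the first term, because
$$
\beta-2\beta\varepsilon-(\beta-\varepsilon)^2=\beta(1-\beta)-\varepsilon^2\ge2\varepsilon^2 .
$$
Set $t_0=(1-\varepsilon^2)(\beta-\varepsilon)^2$, so that $t_0\ge1-2\varepsilon-9\varepsilon^2\ge1-3\varepsilon$. Lemmas B.1 and B.2(a), followed by (5), give
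$$
\begin{aligned}
\beta\varepsilon\,\mathbb E\|\hat\theta-\theta\|^2
&\le c_\theta(1)-c_\theta(t_0)+2\delta/\varepsilon^2+2\delta/\varepsilon\\
&\le\big(\varepsilon+\tfrac92\varepsilon^2\big)\psi_\theta(1-3\varepsilon)+2.2\,\delta/\varepsilon^2 .
\end{aligned}
$$
For $\varepsilon\le1/10$, we have $(1+\frac92\varepsilon)/\beta\le1+6\varepsilon$ and $2.2/\beta\le3$. This proves the theorem.

For the corollary, (5) gives $\psi_\theta(1-3\varepsilon)\le\Psi(\Theta_0)/(1-3\varepsilon)$ on $\Theta_0$, which proves the upper bound. For the lower bound, apply Theorem 2.1 to $\theta/\sqrt{1+\varepsilon}$. Its orbit lies in $\Theta_0$, and
$$
\psi_{\theta/\sqrt{1+\varepsilon}}(1+\varepsilon)=\psi_\theta(1)/(1+\varepsilon).
$$
Take the supremum over $\theta\in\Theta_0$. ∎

### B.5 Proof of Theorem 3.5

For $\varepsilon\le t\le1-\varepsilon$, let $W_t=tW+\sqrt{(t-\varepsilon)(1-\varepsilon-t)}\,Z$. Its covariance operator $\Gamma_t$ satisfies
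$$
\Gamma_t'=I_n\otimes\{2t\Sigma+(1-2t)I_p\}\preceq I .
$$
Define
$$
h(t)=\mathbb E\log\int e^{\langle W_t,x-\theta\rangle-t\|x-\theta\|^2/2}\,\bar\Pi(dx).
$$
The normalized integrand has mean $x_t=\hat\theta_t(\theta+W_t/t)$. Let $C_t$ be its covariance. Gaussian integration by parts gives
$$
h'(t)=\tfrac12\mathbb E\,\mathrm{tr}(\Gamma_t'C_t)-\tfrac12\mathbb E\big\{\mathrm{tr}\,C_t+\|x_t-\theta\|^2\big\}\le-\tfrac12\mathbb E\|x_t-\theta\|^2 .
$$
By Jensen's inequality,
$$
\mathbb E\|\tilde\theta-\theta\|^2\le\frac{2\{h(\varepsilon)-h(1-\varepsilon)\}}{1-2\varepsilon}.
$$
At both endpoints the added noise vanishes, so $h(t)=\mathbb E\log H(t,t)$ there. Lemma B.1 gives $h(\varepsilon)\le2\delta/\varepsilon^2$. Lemma B.2(c) and (10) give $h(1-\varepsilon)\ge-s\ell-n\log K-2\delta/\varepsilon$. Substituting these bounds proves the theorem. ∎

### B.6 Proof of Proposition 3.2

Put $\sigma^2=2\kappa+3$. Let $\mathcal J$ be the set of rows $j\notin S$ with $|\sum_iY_{ji}|\ge\sigma\sqrt{n\log p}$. With probability tending to one, $|\mathcal J|\ge p^{1/2-o(1)}$ and $\max_{j,i}|Y_{ji}|=O(\sqrt{\log p})$. We work on this event.

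Fix $j\in\mathcal J$. Condition on the number of components, the labels, and the parameters and inclusion indicators of all other rows. The conditional prior probability that row $j$ uses the slab is at least $1/(p^{1+\kappa}\log p+p)$.

Let $u$ be the projection of the $j$th row of $Y$ onto the vectors that are constant on the clusters. Then $\|u\|\ge\sigma\sqrt{\log p}$. The working likelihood ratio of a row value $w$ against zero is
$$
\exp\{\|u\|^2/2-\|w-u\|^2/2\},
$$
which is at most $e^{\|u\|}$ when $\|w\|\le1$.

There are at most two clusters. If each center coordinate lies within $n^{-1/2}$ of its cluster average, then $\|w-u\|^2\le2$. The slab gives this event probability at least $n^{-1}e^{-O(\sqrt{\log p})}=p^{-1/4-o(1)}$. Uniformly in the conditioning, the posterior probability of $\|w\|\le1$ is therefore at most
$$
p^{5/4+\kappa+o(1)}\,e^{\|u\|-\|u\|^2/2}\le p^{-1/4+o(1)} .
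$$
By Markov's inequality, at least half of the rows in $\mathcal J$ have norm above one, with posterior probability tending to one. On that event, $\|x-\theta\|^2\ge|\mathcal J|/2\ge n^{2-o(1)}$. ∎
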